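\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,enumerate}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pt}{\mathbf{Pt}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\op}{\mathrm{op}}
\title{The modular law makes nice exact categories coexact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gray introduced a condition on coproducts, shared by abelian categories and
pretoposes, under which a finitely cocomplete exact category is coexact and
coprotomodular. We give a short proof of this theorem. We first show that the
condition makes coproducts disjoint, subobject lattices modular, and binary
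joins stable under pullback along split epimorphisms. The theorem then follows
from a few computations with subobjects. These weaker hypotheses make the
opposite category ideally exact, and for a pretopos it is also arithmetical.
\end{abstract}

\section{Introduction}
Why is the opposite of a well-behaved exact category again exact? For abelian
categories the reason is self-duality. For toposes, D.~Bourn \cite{Bourn04}
showed that the opposite category is exact, protomodular and arithmetical.
J.~R.~A.~Gray \cite{Gray} extended this to finitely cocomplete pretoposes, and
found a single condition (Condition \ref{gray} below) accounting for
coexactness and coprotomodularity in both cases. Our purpose is to give a
simpler proof of Gray's theorem. Its conclusion identifies each subobject
lattice with the dual of a lattice of permuting equivalence relations, so these
lattices have to be modular. We prove the modular law first, and use it as the
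main tool.

We fix some terminology. \emph{Regular} and \emph{exact} are meant in the sense
of \cite{Barr71}, and include finite completeness. A \emph{pretopos} is an exact
category which is extensive, or equivalently \cite{CLW}, has finite coproducts
that are disjoint and stable under pullback. Here \emph{disjoint} means that the
injections $\iota_1:A\to A+B$ and $\iota_2:B\to A+B$ are monomorphisms whose
pullback is the initial object $0$.

We write $\Pt(S)$ for the category of \emph{points} over $S$: its objects are
triples $(A,r,m)$ with $r:A\to S$, $m:S\to A$ and $rm=1_S$, and its morphisms
commute with both $r$ and $m$. \emph{Protomodularity} \cite{Bourn91} asks that
split epimorphisms can be pulled back along all morphisms, and that the resulting
functors between categories of points reflect isomorphisms. An \emph{ideally
exact} category \cite{Janelidze} is an exact protomodular category with finite
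coproducts in which $0\to 1$ is a regular epimorphism. An exact category with
coequalizers is \emph{arithmetical} \cite{Pedicchio} if its reflexive relations
are equivalence relations and its lattices of equivalence relations are
distributive. The prefix ``co'' refers to the opposite category.

For a finitely complete category $\C$, Gray's condition is as follows, where
$\nabla$ denotes a codiagonal.
\begin{condition}\label{gray}
\begin{enumerate}[(a)]
\item $\C$ has finite coproducts;
\item the functor $+:\C\times\C\to\C$ preserves pullbacks;
\item if $m$ is a monomorphism, the left square below is a pullback;
\item if $p$ is a regular epimorphism, so is the morphism
$Y+Y\to (X+X)\times_X Y$ induced by the right square below.
\end{enumerate}
\[
\xymatrix{
S+S\ar[r]^-{\nabla}\ar[d]_{m+1} & S\ar[d]^{m} &&
Y+Y\ar[r]^-{\nabla}\ar[d]_{p+p} & Y\ar[d]^{p}\\
A+S\ar[r]_-{[1,m]} & A &&
X+X\ar[r]_-{\nabla} & X
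}
\]
\end{condition}

In a regular category with finite coproducts the subobjects of $X$ form a
lattice $\Sub(X)$, in which $U\vee V$ is the image of $U+V\to X$. We write $p^*$
for inverse image along $p$. For such a category, the condition we shall work
with is:
\begin{condition}\label{modular}
\begin{enumerate}
\item[(M1)] Coproducts are disjoint.
\item[(M2)] Each $\Sub(X)$ is modular: $W\wedge(U\vee V)=U\vee(W\wedge V)$
whenever $U\le W$.
\item[(M3)] If $p:Y\to X$ is a split epimorphism and $X=U\vee V$, then
$Y=p^*U\vee p^*V$.
\end{enumerate}
\end{condition}

We prove the following.
\begin{enumerate}[(i)]
\item Every pretopos satisfies Condition \ref{modular}.
\item For a regular category, Condition \ref{gray} implies Condition
\ref{modular}.
\item If $\C$ is exact and satisfies Condition \ref{modular}, then:
\begin{enumerate}[(a)]
\item every monomorphism has a pushout along every morphism, and the resulting
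square is a pullback;
\item a pushout of a monomorphism is a monomorphism;
\item every monomorphism is regular, so that $\C$ is balanced;
\item every reflexive corelation is a cokernel pair;
\item $\C^{\op}$ is protomodular.
\end{enumerate}
\item If such a $\C$ has pushouts of pairs of regular epimorphisms, then
$\C^{\op}$ is exact, and indeed ideally exact.
\item For a finitely cocomplete pretopos $\C$, the category $\C^{\op}$ is ideally
exact and arithmetical.
\end{enumerate}
By (ii), statements (iii)--(v) contain the statements with the same numbers in
the introduction of \cite{Gray}. Gray also compares Condition \ref{gray} with
lextensivity and with additivity; we neither use nor reprove those comparisons.

From \cite{Gray} we keep the plan of building pushouts from a coproduct and the
reflexive closure of a relation, and of comparing a corelation with the cokernel
pair of its equalizer. The pastings in Lemmas \ref{lem:m2} and \ref{lem:m3} also
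occur there in particular instances. The simplification is in the
verifications. Gray develops a calculus of feeble pullbacks, and uses it to cover
an object of composable pairs, and a kernel pair, by explicit fourfold coproducts.
We need neither this calculus nor these covers, only four applications of (M2)
and two of (M3). Since we collapse subobjects only along split epimorphisms, no
descent argument is needed to see that pushouts are pullbacks. Finally, the long
separate argument for coprotomodularity is replaced by the identity
\eqref{retraction}, which uses the retraction of a point as well as its section.

Several ingredients have other precedents. R.~Garner \cite{Garner} proved
(iii)(a) for pretoposes, and also constructed pushouts from reflexive closures.
His argument uses unions stable under all pullbacks, which abelian categories
lack. Lemma \ref{lem:union} is a form of M.~Barr's effective unions
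\cite{Barr88}, and is standard for coherent categories \cite[A1.4]{Johnstone}.
T.~Evans and B.~Ganter \cite{EG} showed that in a variety with modular subalgebra
lattices every subalgebra is a congruence class, which is close to Lemma
\ref{lem:extend}. A modular law for coproducts appears in A.~Carboni's work on
affine spaces \cite{Carboni}. None of these results is assumed below.

\section{Pretoposes}
In this section we check Condition \ref{modular} for pretoposes, by the usual
argument.
\begin{proposition}\label{prop:pretopos}
A pretopos satisfies Condition \ref{modular}, and its subobject lattices are
distributive.
\end{proposition}
\begin{proof}
(M1) holds by definition. Coproducts and images are stable under pullback, so
$p^*(U\vee V)=p^*U\vee p^*V$ for every morphism $p$. This gives (M3). Taking $p$
to be a monomorphism gives distributivity, and hence (M2).
\end{proof}

\section{Regular categories satisfying Condition \ref{gray}}
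In this section $\C$ is a regular category satisfying Condition \ref{gray}, and
(b), (c), (d) refer to the parts of that condition.
\begin{lemma}\label{lem:m1}
Coproducts in $\C$ are disjoint.
\end{lemma}
\begin{proof}
The first two squares below are pullbacks. By (b) so is the third, which is their
coproduct.
\[
\xymatrix{
0\ar@{=}[r]\ar[d] & 0\ar[d] &
0\ar[r]\ar@{=}[d] & B\ar@{=}[d] &
0\ar[r]\ar[d] & B\ar[d]^{\iota_2}\\
A\ar@{=}[r] & A &
0\ar[r] & B &
A\ar[r]_-{\iota_1} & A+B
}
\]
When $A=B$ the two projections of this pullback are equal and jointly monic, so
$0\to B$ is a monomorphism. By (b) the functor $+$ preserves monomorphisms, so
$\iota_1:A+0\to A+B$ is a monomorphism, and likewise $\iota_2$.
\end{proof}

\begin{lemma}\label{lem:m2}
Subobject lattices in $\C$ are modular.
\end{lemma}
\begin{proof}
Let $U\le W$ and $V$ be subobjects of $X$. In the diagram
\[
\xymatrix{
(W\wedge V)+U\ar[r]\ar[d] & W+W\ar[r]^-{\nabla}\ar[d] & W\ar[d]\\
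V+U\ar[r] & X+W\ar[r] & X
}
\]
induced by the inclusions, the left square is a pullback by (b), and the right
square by (c). The images of the top and bottom rows are $(W\wedge V)\vee U$ and
$V\vee U$. Since images are stable under pullback, the former is
$W\wedge(V\vee U)$.
\end{proof}

\begin{lemma}\label{lem:m3}
If $p:Y\to X$ is a regular epimorphism and $X=U\vee V$, then $Y=p^*U\vee p^*V$.
\end{lemma}
\begin{proof}
By (b), the pullback of $p+p$ along $U+V\to X+X$ is $p^*U+p^*V$. Hence the first
morphism in
\[
p^*U+p^*V\longrightarrow (U+V)\times_X Y\longrightarrow Y
\]
is a pullback of the regular epimorphism in (d). The second is a pullback of the
regular epimorphism $U+V\to X$. So the composite is a regular epimorphism.
\end{proof}

Together, these three lemmas give:
\begin{proposition}\label{prop:gray}
A regular category satisfying Condition \ref{gray} satisfies Condition
\ref{modular}.\qed
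\end{proposition}
\begin{remark}
The converse fails. Pointed sets satisfy Condition \ref{modular}, since wedge sums
are disjoint and binary joins are set-theoretic unions. They do not satisfy (b),
which in a pointed category forces $A+B\to A\times B$ to be invertible
\cite[Section 3]{Gray}.
\end{remark}

\section{Condition \ref{modular} in the exact context}
In this section we prove (iii)--(v). Throughout, $\C$ is an exact category with
finite coproducts satisfying Condition \ref{modular}.

We write $\Delta_X$ for the diagonal of $X$, and $\Eq(f)$ for the kernel pair of
$f:X\to Y$, both regarded as subobjects of $X\times X$. An \emph{element} of $X$ is
a morphism $x$ with codomain $X$, and $x\in U$ means that $x$ factors through the
subobject $U$. Elements serve only to describe finite limits and inclusions of
subobjects, so no embedding theorem is involved.

\begin{lemma}\label{lem:union}
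Let $U,V\in\Sub(X)$, and suppose that $U\leftarrow U\wedge V\to V$ has a pushout
$P$. The induced morphism $c:P\to X$ is a monomorphism, and represents $U\vee V$.
\end{lemma}
\begin{proof}
The injections $U\to P$ and $V\to P$ are monomorphisms, because their composites
with $c$ are. Call these subobjects $U'$ and $V'$. The universal property of $P$
gives a section of $U'\vee V'\to P$, so $P=U'\vee V'$. It remains to show that $c$
is a monomorphism.

An element of $V'$ which $c$ sends into $U$ comes from $U\wedge V$, and so lies in
$U'$. Therefore, by (M2),
\[
c^*U=c^*U\wedge(U'\vee V')=U'\vee(c^*U\wedge V')=U'.
\]
Thus $x\in U'$ and $cx=cy$ imply $y\in U'$, and then $x=y$. In other words
$k^*U'\le\Delta_P$, where $k:\Eq(c)\to P$ is the first projection. Symmetrically,
$k^*V'\le\Delta_P$. As $k$ is split by the diagonal, (M3) gives
$\Eq(c)=k^*U'\vee k^*V'\le\Delta_P$.
\end{proof}

\begin{lemma}\label{lem:extend}
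Let $R$ be an equivalence relation on a subobject $S$ of $A$. The subobject
$E=R\vee\Delta_A$ of $A\times A$ is an equivalence relation, and
\begin{equation}\label{saturated}
(S\times A)\wedge E=R.
\end{equation}
\end{lemma}
\begin{proof}
By (M2), $(S\times A)\wedge(R\vee\Delta_A)=R\vee\Delta_S=R$. The relation $E$ is
reflexive. It is symmetric because the twist automorphism of $A\times A$ fixes $R$
and $\Delta_A$.

For transitivity, let $T\le A^3$ consist of the $(x,y,z)$ with $(x,y)\in E$ and
$(y,z)\in E$, and let $T'\le T$ consist of those with $(x,z)\in E$. The projection
$p:T\to E$, $(x,y,z)\mapsto(x,y)$, is split by $(x,y)\mapsto(x,y,y)$. So
$T=p^*R\vee p^*\Delta_A$ by (M3). Clearly $p^*\Delta_A\le T'$. If
$(x,y,z)\in p^*R$, then $y\in S$, so $(y,z)\in R$ by \eqref{saturated}, and hence
$(x,z)\in R$. Thus $p^*R\le T'$ too, and $T'=T$.
\end{proof}

\begin{proposition}\label{prop:pushout}
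A monomorphism $m:S\to A$ and a morphism $f:S\to B$ have a pushout
\[
\xymatrix{
S\ar[r]^{f}\ar[d]_{m} & B\ar[d]^{n}\\
A\ar[r]_{j} & P.
}
\]
This square is a pullback and $n$ is a monomorphism. If $r$ is a retraction of $m$,
then $j$ and $r$ are jointly monic.
\end{proposition}
\begin{proof}
Suppose first that $f$ has a section $s$. Apply Lemma \ref{lem:extend} to
$R=\Eq(f)$. By exactness, $E$ has a coequalizer $j:A\to P$, and $\Eq(j)=E$. Put
$n=jms$. Since $(msf,m)\in R$, we have $nf=jm$. If $um=vf$, then $\Eq(u)$ contains
$R$ and $\Delta_A$, and hence $E$. So $u=wj$ for a unique $w$, and
$wn=ums=vfs=v$. The square is therefore a pushout.

If $nb=jx$, then $(msb,x)\in R$ by \eqref{saturated}. This says that $x=my$ for a
necessarily unique $y$, and that $fy=fsb=b$. So the square is a pullback. If
$nb=nb'$, we may take $x=msb'$ here, and obtain $b=fsb'=b'$. So $n$ is a
monomorphism. If $rm=1_S$, then $\Eq(r)\wedge R\le\Delta_A$ since
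$R\le S\times S$, and (M2) gives
\begin{equation}\label{retraction}
\Eq(r)\wedge\Eq(j)=\Eq(r)\wedge(\Delta_A\vee R)
=\Delta_A\vee(\Eq(r)\wedge R)=\Delta_A.
\end{equation}

For arbitrary $f$, consider the diagram
\[
\xymatrix{
S\ar[r]^-{\iota_1}\ar[d]_{m} & S+B\ar[r]^-{[f,1]}\ar[d]^{m+1} & B\ar[d]^{n}\\
A\ar[r]_-{\iota_1} & A+B\ar[r]_-{q} & P,
}
\]
whose left square is a pushout and whose right square is still to be constructed.
In $\Sub(A+B)$ we have $A\wedge B=0$ by (M1), and so $S\wedge B=0$. By Lemma
\ref{lem:union}, $m+1$ is a monomorphism representing $S\vee B$. By (M2),
$A\wedge(S\vee B)=S\vee(A\wedge B)=S$, so the left square is a pullback. As $[f,1]$
has the section $\iota_2$, the first case supplies a right square which is a
pushout and a pullback, with $n$ a monomorphism. The rectangle is the required
square, with $j=q\iota_1$.

Finally, if $r$ is a retraction of $m$, then $r+1$ is a retraction of $m+1$, so $q$
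and $r+1$ are jointly monic. Hence $jx=jy$ and $rx=ry$ imply
$\iota_1x=\iota_1y$, and so $x=y$ by (M1).
\end{proof}

Taking $f=m$, we see that $m$ is the equalizer of its cokernel pair. Thus:
\begin{corollary}\label{cor:balanced}
Every monomorphism in $\C$ is regular. In particular, a morphism which is both a
monomorphism and an epimorphism is invertible.\qed
\end{corollary}

\begin{proposition}\label{prop:corelation}
Every reflexive corelation in $\C$ is the cokernel pair of its equalizer. Hence
every reflexive relation in $\C^{\op}$ is an effective equivalence relation.
\end{proposition}
\begin{proof}
Let $q_1,q_2:A\to Q$ be jointly epic with a common retraction, and let $m:S\to A$
be their equalizer. The retraction shows that $q_1$ and $q_2$ are monomorphisms,
and that $q_1x=q_2y$ implies $x=y$. So their pullback is $(S,m,m)$. By Proposition
\ref{prop:pushout} the pushout $P$ of $m$ along $m$ exists. The induced morphism
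$P\to Q$ is a monomorphism by Lemma \ref{lem:union}, and an epimorphism since $q_1$
and $q_2$ factor through it. By Corollary \ref{cor:balanced} it is invertible.
\end{proof}

\begin{theorem}\label{thm:proto}
If $\C$ is an exact category with finite coproducts satisfying Condition
\ref{modular}, then $\C^{\op}$ is protomodular. In particular, this holds for every
exact category satisfying Condition \ref{gray}.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:pushout}, pushing out along $f:S\to B$ defines a functor
$f_*:\Pt(S)\to\Pt(B)$. We must show that it reflects isomorphisms. A morphism
$g:(A,r,m)\to(A',r',m')$ satisfies
\[
j'g=(f_*g)j\qquad\text{and}\qquad r'g=r,
\]
where $j$ and $j'$ are the pushout injections of $A$ and $A'$. Since $j'$ and $r'$
are jointly monic, $f_*$ is faithful.

Now let $f_*g$ be invertible. Since $j$ and $r$ are jointly monic, the same
equations show that $g$ is a monomorphism in $\C$. It therefore has a cokernel pair
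$u,v:A'\to A''$. Both $u$ and $v$ are morphisms of points when $A''$ is given the
section $um'=vm'$ and the retraction induced by $(r',r')$. From $ug=vg$ we get
$f_*u=f_*v$, and so $u=v$. Thus $g$ is also an epimorphism in $\C$, and is
invertible by Corollary \ref{cor:balanced}. The last assertion follows from
Proposition \ref{prop:gray}.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $\C$ be an exact category with finite coproducts satisfying Condition
\ref{modular}, for instance an exact category satisfying Condition \ref{gray}. If
pairs of regular epimorphisms with a common domain have pushouts, then $\C$ is
finitely cocomplete, and $\C^{\op}$ is exact and ideally exact.
\end{theorem}
\begin{proof}
Given a span, factor each leg as a regular epimorphism followed by a monomorphism.
Its pushout can be pasted from four pushouts. The first is that of the two regular
epimorphisms. The other three are pushouts of monomorphisms, and exist by
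Proposition \ref{prop:pushout}. Having an initial object, $\C$ is thus finitely
cocomplete.

So $\C^{\op}$ has finite limits and finite colimits. By Corollary
\ref{cor:balanced} its regular epimorphisms are the monomorphisms of $\C$. They are
stable under pullback in $\C^{\op}$ by Proposition \ref{prop:pushout}, and
equivalence relations in $\C^{\op}$ are effective by Proposition
\ref{prop:corelation}. Hence $\C^{\op}$ is exact. It is protomodular by Theorem
\ref{thm:proto}. Lastly, the morphism $0\to 1$ of $\C$ is the injection
$0\to 0+1$. By (M1) it is a monomorphism, and so a regular epimorphism of
$\C^{\op}$.
\end{proof}

\begin{theorem}\label{thm:pretopos}
Under the hypotheses of Theorem \ref{thm:exact}, $\C^{\op}$ is arithmetical if and
only if the subobject lattices of $\C$ are distributive. In particular, if $\C$ is
a finitely cocomplete pretopos, then $\C^{\op}$ is ideally exact and arithmetical.
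\end{theorem}
\begin{proof}
Reflexive relations in $\C^{\op}$ are equivalence relations by Proposition
\ref{prop:corelation}. Since $\C^{\op}$ is exact, its equivalence relations on $A$
correspond to its regular quotients of $A$, that is, to the subobjects of $A$ in
$\C$. They thus form a lattice dual to $\Sub(A)$, and distributivity is self-dual.
For a pretopos, apply Proposition \ref{prop:pretopos} and Theorem \ref{thm:exact}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Barr71} M.~Barr, \emph{Exact categories}, in: Exact Categories and
Categories of Sheaves, Lecture Notes in Math. 236, Springer, 1971, 1--120.
\bibitem{Barr88} M.~Barr, \emph{On categories with effective unions}, in:
Categorical Algebra and its Applications, Lecture Notes in Math. 1348, Springer,
1988, 19--35.
\bibitem{Bourn91} D.~Bourn, \emph{Normalization equivalence, kernel equivalence
and affine categories}, in: Category Theory (Como, 1990), Lecture Notes in Math.
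1488, Springer, 1991, 43--62.
\bibitem{Bourn04} D.~Bourn, \emph{Protomodular aspect of the dual of a topos},
Adv. Math. 187 (2004), 240--255.
\bibitem{Carboni} A.~Carboni, \emph{Categories of affine spaces}, J. Pure Appl.
Algebra 61 (1989), 243--250.
\bibitem{CLW} A.~Carboni, S.~Lack and R.~F.~C.~Walters, \emph{Introduction to
extensive and distributive categories}, J. Pure Appl. Algebra 84 (1993), 145--158.
\bibitem{EG} T.~Evans and B.~Ganter, \emph{Varieties with modular subalgebra
lattices}, Bull. Austral. Math. Soc. 28 (1983), 247--254.
\bibitem{Garner} R.~Garner, \emph{Remarks on exactness notions pertaining to
pushouts}, Theory Appl. Categ. 27 (2012), 2--9.
\bibitem{Gray} J.~R.~A.~Gray, \emph{Nice exact categories are coexact},
arXiv:2506.23413, 2025.
\bibitem{Janelidze} G.~Janelidze, \emph{Ideally exact categories}, Theory Appl.
Categ. 41 (2024); arXiv:2308.06574.
\bibitem{Johnstone} P.~T.~Johnstone, \emph{Sketches of an Elephant: A Topos Theory
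Compendium}, Oxford University Press, 2002.
\bibitem{Pedicchio} M.~C.~Pedicchio, \emph{Arithmetical categories and commutator
theory}, Appl. Categ. Structures 4 (1996), 297--305.
\end{thebibliography}
\end{document}
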